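\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Rel}{\mathbf{Rel}}
\newcommand{\KHaus}{\mathbf{KHaus}}
\newcommand{\Conv}{\mathbf{Conv}}
\newcommand{\Mon}{\mathbf{Mon}}
\newcommand{\CMon}{\mathbf{CMon}}
\newcommand{\EM}{\mathbf{EM}}
\newcommand{\Kl}{\mathbf{Kl}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bP}{\overline{P}}
\newcommand{\bPs}{\overline{P_*}}
\newcommand{\kto}{\rightsquigarrow}
\DeclareMathOperator*{\colim}{colim}

\title[Monotonicity Is Automatic]{Weak Distributive Laws over Lifted Powerset Monads: Monotonicity Is Automatic}
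\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weak distributive laws over the liftings of the powerset monad to categories of algebras have been classified under the assumption that they are monotone. We show that this assumption follows from a size condition. In a finitary variety, every weak distributive law of an accessible monad over the lifted powerset monad is monotone. The same holds in Grothendieck toposes, and in compact Hausdorff spaces under a chain condition. Such a law is therefore unique, and for monads given by operations and equations we characterize its existence by conditions on terms. It follows that the Radon monad has exactly one weak distributive law over the non-empty Vietoris monad. We also obtain no-go theorems that exclude all laws, monotone or not. Finally, we show that distributing an accessible branching effect over the monad of convex sets of distributions always erases its probabilities.
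\end{abstract}

\maketitle

\section{Introduction}

A distributive law~\cite{Bec69} turns the composite of two monads into a monad, and so combines the computational effects that they model. For the most studied effects no such law exists: neither the distribution monad $D$ nor the powerset monad $P$ distributes over $P$~\cite{VW06,KS18}, and many other pairs fail too~\cite{ZM22}. Dropping one unit axiom gives the \emph{weak} distributive laws of Garner~\cite{Gar20}, which exist more often. There is one of type $DP\Rightarrow PD$, which produces the monad of convex sets of distributions~\cite{GP20}. There are others in toposes and in the category $\KHaus$ of compact Hausdorff spaces~\cite{GPA21}.

All these laws come from one construction. A functor is extended to relations by applying it to both legs of a span~\cite{Bar70}, and this is the only extension that is \emph{monotone}, i.e., preserves inclusions of relations~\cite{CKW91}. Aristote~\cite{Ari25} carried the construction over to the category of algebras of a monad $T$, where $P$ weakly lifts to a monad $\bP$. He characterized the monads that have a monotone weak distributive law over $\bP$. This gave a law combining the Radon monad with the non-empty Vietoris monad, also found by Goubault-Larrecq~\cite{GL24}, and negative answers in most other cases.

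Monotonicity is not one of the axioms of a weak distributive law, however, and non-monotone laws exist~\cite[\S2.2]{Goy21}. These results therefore leave the original question open. A negative answer shows that one construction fails, and the two monads might still be combined by another. A positive answer does not tell whether there are competing laws, with different semantics. The no-go theorems of~\cite{ZM22} do not help, since they concern strict laws on $\Set$.

In $\Set$, the question was recently settled by Goncharov, Hofmann, Nora, Schr\"oder and Wild~\cite{GHNSW26}, following a question of Kurz and Velebil~\cite{KV16}: every extension of an accessible set functor to relations is monotone. In $\KHaus$, Zarichnyi~\cite{Zar92} had earlier treated normal functors of finite degree, a class that does not contain the Radon functor.

We settle the question for accessible monads on all finitary varieties to which $P$ weakly lifts, and on all Grothendieck toposes. We also settle it for a class of monads on $\KHaus$ that includes the Radon monad. The proof in~\cite{GHNSW26} takes many disjoint copies $X\times A$ of a set $X$, and uses that an element of $F(X\times A)$ cannot involve all of them. We keep this counting idea, but the copies are not available in algebras: for monoids, the converse of the projection $X\times A\to X$ is not a Kleisli arrow of $\bP$ unless $A$ is trivial. We use instead a \emph{finitely supported fibre power} of a split epimorphism, which can be formed in any locally presentable category.

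Section~\ref{sec:prelim} collects the results that we use. Section~\ref{sec:monotone} proves automatic monotonicity in regular categories, and Section~\ref{sec:algebras} deduces the classification of laws over lifted powerset monads. Section~\ref{sec:terms} turns it into conditions on terms and into no-go theorems. Section~\ref{sec:third} considers laws over the convex powerset monad, and Section~\ref{sec:conclusion} lists what remains open.

The contributions are these:
\begin{itemize}
\item every extension of an accessible functor to a suitable subcategory of relations in a locally presentable regular category is monotone (Theorem~\ref{thm:main}); this removes the monotonicity hypothesis from the theorem of Carboni, Kelly and Wood in Grothendieck toposes, Grothendieck abelian categories and varieties with a constant (Corollary~\ref{cor:regular});
\item under a size condition, which cannot be dropped, we classify \emph{all} weak distributive laws over lifted powerset monads (Theorem~\ref{thm:classification}); in particular the Radon--Vietoris law is unique (Corollary~\ref{cor:radon});
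\item for a monad on a variety obtained by adding operations and equations, the existence of a law can be read off the terms of the theory (Theorem~\ref{thm:terms});
\item an accessible commutative monad, lifted to monoids, can only distribute over $\bP$ if it is unable to express correlations (Theorem~\ref{thm:commutative}), which gives one reason for many of the failures observed in~\cite{Ari25};
\item every law of an accessible functor over the convex powerset monad is purely non-deterministic on branching inputs (Theorem~\ref{thm:third}), so that lists, multisets and distributions cannot be added as a third layer without losing the probabilistic one (Corollary~\ref{cor:third}).
\end{itemize}

\section{Preliminary: Laws and Relations}\label{sec:prelim}

We assume the axiom of choice, and refer to~\cite{AR94} for locally presentable categories and accessible functors.

\subsection{Laws and Extensions}

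A \emph{Kleisli law} of an endofunctor $F$ over a monad $Q$ is a natural transformation $\lambda\colon FQ\Rightarrow QF$ such that
\[
\lambda\circ F\eta^Q=\eta^QF,\qquad
\lambda\circ F\mu^Q=\mu^QF\circ Q\lambda\circ\lambda Q .
\]
Kleisli laws correspond bijectively to functors $E\colon\Kl(Q)\to\Kl(Q)$ that agree with $F$ on objects and pure arrows, by $E(k)=\lambda\circ Fk$. A Kleisli law of the functor of a monad $S$ is a \emph{weak distributive law} when
\begin{equation}\label{eq:mult}
\lambda\circ\mu^SQ=Q\mu^S\circ\lambda S\circ S\lambda ,
\end{equation}
that is, when $\mu^S$ is a natural transformation $EE\Rightarrow E$. It is \emph{strict} when also $\lambda\circ\eta^SQ=Q\eta^S$. The \emph{weak composite} monad is obtained by splitting the idempotent $Q\mu^S\circ\lambda S\circ\eta^SQS$ on $QS$~\cite{Gar20}.

\subsection{Subcategories of Relations}

Let $\cA$ be a regular category. We write $\cdot$ for composition in its category of relations $\Rel(\cA)$, and $f^\dagger$ for the converse of an arrow $f$. We have $\id\le f^\dagger\cdot f$ and $f\cdot f^\dagger\le\id$, and the second inequality is an equality exactly when $f$ is a regular epimorphism. A commuting square $f\circ g'=g\circ f'$ is a \emph{near pullback} when its comparison map to the pullback is a regular epimorphism, or equivalently when $f^\dagger\cdot g=g'\cdot f'^\dagger$.

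A wide subcategory $\Gamma$ of $\cA$ containing the isomorphisms is \emph{transposable} when it is stable under pullbacks, and contains $f$ whenever it contains $f\circ e$ for a regular epimorphism $e$. The relations $g\cdot f^\dagger$ with $f\in\Gamma$ then form a subcategory $\cA\cdot\Gamma^\dagger$ of $\Rel(\cA)$. A near pullback as above is \emph{along $\Gamma$} when $f,f'\in\Gamma$. A functor is \emph{nearly cartesian from $\Gamma$} when it sends near pullbacks along $\Gamma$ to near pullbacks. A natural transformation is so when its naturality squares at arrows of $\Gamma$ are near pullbacks. We omit ``from $\Gamma$'' when $\Gamma=\cA$.

\begin{defi}[extension]
Let $F\colon\cA\to\cB$ be a functor between regular categories. A \emph{$\Gamma$-extension} of $F$ is a functor $E\colon\cA\cdot\Gamma^\dagger\to\Rel(\cB)$ that agrees with $F$ on the objects and arrows of $\cA$. It is \emph{monotone} when it preserves the order on relations.
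\end{defi}

\begin{thm}[{\cite[\S4.3]{Ari25}, extending \cite{Bar70,CKW91}}]\label{thm:monotone-ext}
Let $\Gamma$ and $\Delta$ be transposable in $\cA$ and $\cB$. A functor $F\colon\cA\to\cB$ has a monotone $\Gamma$-extension with values in $\cB\cdot\Delta^\dagger$ if and only if it maps $\Gamma$ into $\Delta$ and is nearly cartesian from $\Gamma$. This extension is unique, and is given by $E(g\cdot f^\dagger)=Fg\cdot(Ff)^\dagger$. A natural transformation between two such functors is natural between their extensions if and only if it is nearly cartesian from $\Gamma$.
\end{thm}

\subsection{Lifted Powerset Monads}

Call a monad $T$ on $\Set$ \emph{nearly cartesian} when its functor and multiplication are, i.e., when it has a monotone weak distributive law over $P$. By~\cite{GHNSW26}, an accessible monad with any weak distributive law over $P$ is of this kind. The monad $P$ and its non-empty variant $P_*$ then weakly lift to monads $\bP$ and $\bPs$ on $\EM(T)$.

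The category $\EM(T)$ is regular. Its regular epimorphisms are the surjections, and its near pullbacks are those of the underlying sets. We write $U$ for the forgetful functor, $\Fr$ for the free functor, $\varepsilon$ for the counit, and $a$ for any algebra structure. A morphism $f\colon Y\to X$ is \emph{open} when the naturality square of $\varepsilon$ at $f$ is a near pullback. Explicitly, whenever $f(y)=a(t)$ with $t\in TX$, there is $t'\in TY$ with $Tf(t')=t$ and $a(t')=y$.

\begin{thm}[{\cite[\S5]{Ari25}}]\label{thm:kleisli}
Let $T$ be nearly cartesian.
\begin{enumerate}
\item $\Kl(\bP)=\EM(T)\cdot\Gamma^\dagger$, where $\Gamma$ is the transposable subcategory of open morphisms. The same holds for $\bPs$, with open surjections.
\item $\Fr f$ is open for every function $f$.
\item The algebra $\Omega=\bP1$ has at most two elements. There is an open morphism $\top\colon1\to\Omega$ such that every subalgebra of $X$ with open inclusion is $\chi^{-1}(\top)$ for some morphism $\chi\colon X\to\Omega$.
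\end{enumerate}
\end{thm}

\begin{exa}[lifted powerset monads]
The list monad $L$, the multiset monad $M$ and the finite distribution monad $D$ are finitary and nearly cartesian. Their algebras form the categories $\Mon$ of monoids, $\CMon$ of commutative monoids and $\Conv$ of convex algebras. The ultrafilter monad $\beta$ is nearly cartesian and $\EM(\beta)=\KHaus$. There the open morphisms are the open continuous maps, and $\bP$ and $\bPs$ are the Vietoris monads $V$ and $V_*$.
\end{exa}

\section{Extensions of Accessible Functors Are Monotone}\label{sec:monotone}

In this section $F\colon\cA\to\cB$ is a functor between regular categories, $\Gamma$ is transposable in $\cA$, and $E$ is a $\Gamma$-extension of $F$. We first reduce the monotonicity of $E$ to a statement about split epimorphisms, and then prove that statement for accessible functors.

\subsection{Reduction to Sections}

\begin{lem}\label{lem:total}
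If $e\in\Gamma$ is a regular epimorphism, then $E(e^\dagger)=z\cdot y^\dagger$ for a span $(y,z)$ in which $y=Fe\circ z$ is a regular epimorphism.
\end{lem}
\begin{proof}
Let $(y,z)$ represent $E(e^\dagger)$. Applying $E$ to $e\cdot e^\dagger=\id$ gives $(Fe\circ z)\cdot y^\dagger=\id$. So the image of $\langle y,Fe\circ z\rangle$ is the diagonal, which is the claim.
\end{proof}

\begin{defi}
The extension $E$ \emph{respects sections} when $Fs\le E(p^\dagger)$ for every $p\in\Gamma$ and every section $s$ of $p$.

The subcategory $\Gamma$ is \emph{separating} when, for every monomorphism $m\colon X_0\to X$ in $\Gamma$, there are an arrow $p\colon Z\to X$ in $\Gamma$, a section $s$ of $p$, and a monomorphism $j\colon Z_0\to Z$ in $\Gamma$, such that $p\circ j$ is a regular epimorphism and $m$ is a pullback of $j$ along $s$.
\end{defi}

If all arrows of $\Gamma$ are regular epimorphisms then $\Gamma$ is separating: its monomorphisms are invertible, and we take $p=s=j=\id$. The next proposition generalizes a criterion given for $\Set$ in~\cite{GHNSW26}.

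\begin{prop}\label{prop:sections}
If $\Gamma$ is separating and $E$ respects sections, then $E$ is monotone.
\end{prop}
\begin{proof}
We show that $E(f^\dagger)=(Ff)^\dagger$ for every $f\in\Gamma$.
\begin{description}
\item[$(Ff)^\dagger\le E(f^\dagger)$] Let $p_1,p_2$ be the kernel pair of $f$, and $\delta$ their common section. Then $p_1\in\Gamma$ and $f^\dagger\cdot f=p_2\cdot p_1^\dagger$, so
\[
E(f^\dagger)\cdot Ff=Fp_2\cdot E(p_1^\dagger)\ge Fp_2\cdot F\delta=\id .
\]
Hence $E(f^\dagger)\ge E(f^\dagger)\cdot Ff\cdot(Ff)^\dagger\ge(Ff)^\dagger$.
\item[$E(f^\dagger)\le(Ff)^\dagger$] Let $m$ be the image of $f$, so that $m\in\Gamma$ and $f\cdot f^\dagger=m\cdot m^\dagger$. Take $p,s,j$ as in the definition, and let $t=p\cdot j\cdot j^\dagger$. The pullback condition gives $j\cdot j^\dagger\cdot s=s\cdot m\cdot m^\dagger$, so $t\cdot s=m\cdot m^\dagger$. Moreover $t\cdot p^\dagger=(p\circ j)\cdot(p\circ j)^\dagger=\id$. Therefore
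\[
Ff\cdot E(f^\dagger)=E(t)\cdot Fs\le E(t)\cdot E(p^\dagger)=\id ,
\]
and $E(f^\dagger)\le(Ff)^\dagger\cdot Ff\cdot E(f^\dagger)\le(Ff)^\dagger$.
\end{description}
Thus $E(g\cdot f^\dagger)=Fg\cdot(Ff)^\dagger$. An inclusion of relations is a morphism of jointly monic spans, and its image under $F$ witnesses the inclusion of their images under $E$.
\end{proof}

\subsection{Finitely Supported Fibre Powers}

Call $\Gamma$ \emph{inductive} when, for every object $X$, the arrows of $\Gamma$ with codomain $X$ are closed under directed colimits in $\cA/X$.

\begin{thm}[automatic monotonicity]\label{thm:main}
Let $\cA$ and $\cB$ be locally presentable regular categories, and let $\Gamma$ be a separating and inductive transposable subcategory of $\cA$. Every $\Gamma$-extension of an accessible functor $F\colon\cA\to\cB$ is monotone.
\end{thm}
\begin{proof}
Let $p\colon Y\to X$ be in $\Gamma$, with a section $s$. By Proposition~\ref{prop:sections} it suffices to prove $Fs\le E(p^\dagger)$. Fix a regular cardinal $\kappa$ such that $\cB$ is locally $\kappa$-presentable and $F$ preserves $\kappa$-filtered colimits.
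\begin{description}
\item[The fibre power] For a finite subset $I\subseteq\kappa$, let $\pi_I\colon Y_I\to X$ be the $I$-th power of $p$ in $\cA/X$. It is a composite of pullbacks of $p$, so it lies in $\Gamma$. For $i<\kappa$, let $q_{i,I}\colon Y_I\to Y$ be the $i$-th projection if $i\in I$, and $s\circ\pi_I$ otherwise. For $I\subseteq J$, the arrows $(q_{i,I})_{i\in J}$ define an arrow $Y_I\to Y_J$ over $X$. We obtain a directed diagram in $\cA/X$. Its colimit $\pi\colon W\to X$ is in $\Gamma$, and is split by $X=Y_\varnothing\to W$.

For each $i$, the $q_{i,I}$ form a cocone, and induce $q_i\colon W\to Y$ with $p\circ q_i=\pi$. This arrow is split by $Y=Y_{\{i\}}\to W$. Hence $q_i\cdot\pi^\dagger=q_i\cdot q_i^\dagger\cdot p^\dagger=p^\dagger$, and
\begin{equation}\label{eq:qi}
E(p^\dagger)=Fq_i\cdot E(\pi^\dagger)\qquad\text{for all }i<\kappa .
\end{equation}
\item[Unused coordinates] For an ordinal $\alpha<\kappa$, let $W_\alpha$ be the colimit of the $Y_I$ with $I\subseteq\alpha$. Then $W=\colim_{\alpha<\kappa}W_\alpha$. This colimit is $\kappa$-filtered, so $F$ preserves it. Since $\alpha\notin I$ whenever $I\subseteq\alpha$, the arrows $q_\alpha$ and $s\circ\pi$ agree on $W_\alpha$.
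\item[The inequality] By Lemma~\ref{lem:total}, $E(\pi^\dagger)=z\cdot y^\dagger$, where $z\colon Z\to FW$ and $y=F\pi\circ z$ is a regular epimorphism. Let $N\hookrightarrow FX$ be the pullback of $E(p^\dagger)\hookrightarrow FX\times FY$ along $\langle\id,Fs\rangle$. We must show that $N=FX$.

Let $g\colon G\to Z$ have a $\kappa$-presentable domain. Then $z\circ g$ factors through some $FW_\alpha$, and so
\[
Fq_\alpha\circ z\circ g=Fs\circ F\pi\circ z\circ g=Fs\circ y\circ g .
\]
By~\eqref{eq:qi}, $\langle y,Fq_\alpha\circ z\rangle$ factors through $E(p^\dagger)$. Hence $y\circ g$ factors through $N$. The $\kappa$-presentable objects form a strong generator, so $y$ itself factors through $N$. As $y$ is a regular epimorphism, $N=FX$.\qedhere
\end{description}
\end{proof}

\subsection{Toposes and Other Regular Categories}

\begin{cor}\label{cor:regular}
Let $F\colon\cA\to\cB$ be an accessible functor between locally presentable regular categories.
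\begin{enumerate}
\item Every extension of $F$ to total relations, i.e., for $\Gamma$ the regular epimorphisms, is monotone.
\item Suppose that in $\cA$ every monomorphism is regular, or that every arrow $X\to1$ is a regular epimorphism. Then $F$ has at most one extension to $\Rel(\cA)$, and it has one if and only if it is nearly cartesian.
\end{enumerate}
\end{cor}
\begin{proof}
(1) This $\Gamma$ is separating. It is inductive because an arrow through which a regular epimorphism factors is a regular epimorphism.

(2) By Theorems~\ref{thm:monotone-ext} and~\ref{thm:main}, we only need $\Gamma=\cA$ to be separating. If $m$ is the equalizer of $u,v\colon X\to A$, take the projection $p\colon X\times A\to X$, with $s=\langle\id,u\rangle$ and $j=\langle\id,v\rangle$. If $X_0\to1$ is a regular epimorphism, take the first projection $p\colon X\times X\to X$, with $s$ the diagonal and $j=\id\times m$.
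\end{proof}

The first hypothesis in (2) holds in Grothendieck toposes and Grothendieck abelian categories, and the second in every variety with a constant. In a topos, $\Rel(\cA)$ is the Kleisli category of the power-object monad. An accessible monad on a Grothendieck topos thus has at most one weak distributive law over the power-object monad, and has one exactly when its functor and multiplication are nearly cartesian.

\section{Weak Distributive Laws in Categories of Algebras}\label{sec:algebras}

From now on $T$ is a nearly cartesian monad on $\Set$, and $Q$ is $\bP$ or $\bPs$. We let $\Gamma$ be the class of open morphisms in the first case, and of open surjections in the second.

\subsection{The Classification}

\begin{lem}\label{lem:separating}
$\Gamma$ is separating. If $T$ is finitary, it is inductive.
\end{lem}
\begin{proof}
For the first claim, only the case $Q=\bP$ needs an argument. Let $X_0=\chi^{-1}(\top)$ be a subalgebra of $X$ with open inclusion, and let
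\[
Z=\{(x,\omega)\in X\times\Omega\mid\omega=\top\text{ or }\omega=\chi(x)\},
\]
with first projection $p$. We check that $Z$ is a subalgebra. Let $t\in TZ$ evaluate to $(x,\omega)$ in $X\times\Omega$.
\begin{itemize}
\item If $x\notin X_0$, then $\Omega=\{\top,\chi(x)\}$, so $(x,\omega)\in Z$.
\item If $x\in X_0$, then $Tp(t)$ comes from $TX_0$ by openness. As $T$ is nearly cartesian, $t$ comes from $T(p^{-1}X_0)$. But $p^{-1}X_0=X_0\times\{\top\}$ is a subalgebra, so $\omega=\top$.
\end{itemize}
The morphisms $s=\langle\id,\chi\rangle$ and $j=\langle\id,\top\rangle$ are sections of $p$ whose images cover $Z$. So $p$ is open: if $x=a(t)$, then $Ts(t)$ and $Tj(t)$ are lifts of $t$ that evaluate to $s(x)$ and $j(x)$. The morphism $j$ is a pullback of $\top$, hence open, and its pullback along $s$ is $X_0$.

Now let $T$ be finitary, and let $\pi\colon W\to X$ be a directed colimit of open morphisms $W_i\to X$. Any $w\in W$ comes from some $w_i\in W_i$. If $\pi(w)=a(t)$, we lift $t$ to an element of $TW_i$ that evaluates to $w_i$, and push it forward to $TW$. So $\pi$ is open. It is surjective if the $W_i\to X$ are.
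\end{proof}

The category $\KHaus$ is not locally presentable. There we replace accessibility with a chain condition.

\begin{defi}[narrow functor]
An endofunctor $F$ of $\KHaus$ is \emph{narrow} when there is an infinite cardinal $\kappa$ with the following property. For every $b\in FX$ and every family $(O_i)_{i<\kappa}$ of pairwise disjoint open subsets of $X$, the element $b$ is in the image of $F(X\setminus O_i)\to FX$ for some $i$.
\end{defi}

Power functors $(-)^A$ and functors with finite supports are narrow. So is the functor $R$ of Radon probability measures, since among uncountably many disjoint open sets one is null.

\begin{thm}[classification]\label{thm:classification}
Let $F$ be an endofunctor of $\EM(T)$, and assume one of the following:
\begin{enumerate}
\item $T$ is finitary and $F$ is accessible;
\item $T=\beta$ and $F$ is narrow;
\item $F$ preserves surjections and the set functor $UF\Fr$ is accessible.
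\end{enumerate}
Then every Kleisli law of $F$ over $Q$ is monotone. There is thus at most one, and there is one if and only if $F$ preserves $\Gamma$ and is nearly cartesian from $\Gamma$.

If $F$ underlies a monad, then this monad has at most one weak distributive law over $Q$. It has one if and only if, in addition, its multiplication is nearly cartesian from $\Gamma$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:kleisli}, a Kleisli law gives a $\Gamma$-extension $E$ of $F$. Once $E$ is known to be monotone, the other claims follow from Theorem~\ref{thm:monotone-ext}. Case (1) is Theorem~\ref{thm:main} with Lemma~\ref{lem:separating}. In the other cases we fix $p\colon Y\to X$ in $\Gamma$ with a section $s$, and prove $Fs\le E(p^\dagger)$. This suffices by Proposition~\ref{prop:sections} and Lemma~\ref{lem:separating}.
\begin{description}
\item[Case (2)] Let $\kappa$ witness narrowness. Consider the compact Hausdorff space of all $(x,(y_i))\in X\times Y^\kappa$ such that $p(y_i)=x$ for all $i$. In it, the set $O_i$ defined by $y_i\ne s(x)$ is open. Let $W$ be the complement of $\bigcup_{i\neq i'}O_i\cap O_{i'}$. It is closed, and the sets $W\cap O_i$ are pairwise disjoint. Let $\pi\colon W\to X$ and $q_i\colon W\to Y$ be the projections.

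Each $q_i$ has a continuous section $w_i$, which fills the other coordinates of $y$ with $s(p(y))$, and the images of the $w_i$ cover $W$. For an open set $O\subseteq W$ we get $\pi[O]=\bigcup_ip[w_i^{-1}O]$, which is open. So $\pi$ is an open surjection, and~\eqref{eq:qi} holds for the same reason as before.

Let $c\in FX$. By Lemma~\ref{lem:total}, $E(\pi^\dagger)$ relates $c$ to some $b\in FW$ with $F\pi(b)=c$. Choose $i$ such that $b$ comes from $F(W\setminus O_i)$. Since $q_i$ and $s\circ\pi$ agree on $W\setminus O_i$, we have $Fq_i(b)=Fs(c)$. By~\eqref{eq:qi}, $E(p^\dagger)$ relates $c$ to $Fs(c)$.
\item[Case (3)] The functor $\Fr$ preserves near pullbacks and sends surjections into $\Gamma$. By Theorem~\ref{thm:monotone-ext} it extends to a functor from total relations between sets to $\Kl(Q)$. Composing with $E$ and with the extension of $U$, we get an extension of $UF\Fr$ to total relations. This one is monotone by Corollary~\ref{cor:regular}(1), so $E((\Fr p)^\dagger)=(F\Fr p)^\dagger$.

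Openness of $p$ means that $p^\dagger\cdot\varepsilon_X=\varepsilon_Y\cdot(\Fr p)^\dagger$. Hence
\[
E(p^\dagger)\cdot F\varepsilon_X=F\varepsilon_Y\cdot(F\Fr p)^\dagger\ge F\varepsilon_Y\cdot F\Fr s=Fs\cdot F\varepsilon_X .
\]
As $F\varepsilon_X$ is surjective, composing with $(F\varepsilon_X)^\dagger$ gives the result.\qedhere
\end{description}
\end{proof}

\subsection{Laws in $\KHaus$}

\begin{cor}\label{cor:radon}
The Radon monad has exactly one weak distributive law over $V_*$, and this is also the only Kleisli law of the functor $R$ over $V_*$. The functor $R$ has no Kleisli law over $V$.
\end{cor}
\begin{proof}
A weak distributive law over $V_*$ exists~\cite{Ari25,GL24}, and $R$ is narrow. As observed in~\cite[\S6.2]{Ari25}, $R$ sends the open inclusion $1\to2$ to the inclusion of an endpoint in an interval, which is not open.
\end{proof}

Shchepin~\cite{Shc81} proved that a normal functor which preserves open surjections also preserves near pullbacks. So, more generally, a narrow normal functor extends to $\Kl(V_*)$ if and only if it preserves open surjections, and it then does so uniquely.

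\subsection{The Hypotheses Cannot Be Dropped}

\begin{exa}[large functors]\label{ex:large}
Every monad $Q$ has a trivial weak distributive law $\eta^QQ\circ\mu^Q$ over itself~\cite[\S2.2]{Goy21}. Its extension sends every Kleisli arrow to a pure arrow. For $P$ on $\Set$ or $V_*$ on $\KHaus$ it is not monotone, so accessibility and narrowness are needed.
\end{exa}

\begin{exa}[infinitary algebras]
Let $T=P$, whose algebras are the complete join-semilattices. An arrow $r\colon X\kto Y$ of $\Kl(\bPs)$ sends $x$ to a non-empty set $r[x]$ closed under non-empty joins, and $r[\bigvee_ix_i]=\{\bigvee_iy_i\mid y_i\in r[x_i]\}$. Hence $E(r)\colon x\mapsto\max r[x]$ preserves joins. The assignment $E$ fixes pure arrows, satisfies $EE=E$, and is functorial because each $E(r)$ preserves the order. So even the identity monad has a second, non-monotone, weak distributive law over $\bPs$.
\end{exa}

\begin{exa}[separation]
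Let $\cA$ be the chain with one non-identity arrow $m\colon0\to1$, and let $F$ send $m$ to an inclusion of a one-element set in a two-element set. Sending $m^\dagger$ to the retraction of $Fm$ defines a non-monotone extension to $\Rel(\cA)$. So Theorem~\ref{thm:main} fails if $\Gamma$ is not separating.
\end{exa}

\section{Existence of Laws in Varieties}\label{sec:terms}

The conditions of Theorem~\ref{thm:classification} quantify over all algebras. In this section $T$ is finitary, and we reduce them to conditions on terms, from which we derive no-go theorems. Let $\Gamma_0$ be the class of all functions if $Q=\bP$, and of surjections if $Q=\bPs$.

\subsection{A Criterion on Terms}

Adding finitary operations and equations to the theory of $T$ gives a morphism of finitary monads $\tau\colon T\Rightarrow K$. Let $S$ be the monad on $\EM(T)$ that sends an algebra to the free $K$-algebra over it. There are two ways of substituting terms:
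\[
\ell=\mu^K\circ\tau K\colon TK\Rightarrow K,\qquad
\rho=\mu^K\circ K\tau\colon KT\Rightarrow K .
\]

\begin{thm}\label{thm:terms}
The monad $S$ has a weak distributive law over $Q$ if and only if $K$, $\mu^K$, $\ell$ and $\rho$ are nearly cartesian from $\Gamma_0$. The law is then unique.
\end{thm}
\begin{proof}
The algebra $SX$ is the coequalizer of the reflexive pair $Ka,\rho_X\colon KTX\to KX$. Since $K$ is finitary, this coequalizer is computed in $\Set$, and $S$ is finitary. So Theorem~\ref{thm:classification} applies. We have $S\Fr X=KX$, with $T$-algebra structure $\ell_X$. The quotient map $q_X\colon KX\to SX$ is $S\varepsilon_X$, and
\[
q_{\Fr X}=\rho_X,\qquad \mu^K_X=\mu^S_{\Fr X}\circ q_{KX},\qquad \mu^S_X\circ q_{SX}\circ Kq_X=q_X\circ\mu^K_X .
\]

Suppose that a law exists. As $\Fr$ preserves near pullbacks and maps $\Gamma_0$ into $\Gamma$, the functor $K=US\Fr$ is nearly cartesian from $\Gamma_0$. For $f\in\Gamma_0$ the morphism $S\Fr f$ is open, which is the condition on $\ell$. For $g\in\Gamma$, the naturality square of $\varepsilon$ at $g$ is a near pullback along $\Gamma$, so that of $q=S\varepsilon$ is a near pullback. Taking $g=\Fr f$ gives the condition on $\rho$. Taking $g=S\Fr f$ and pasting with the square of $\mu^S$ at $\Fr f$ gives the condition on $\mu^K$.

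Conversely, assume the four conditions, and let $f\colon Y\to X$ be in $\Gamma$. We first prove:
\begin{quote}
$(\ast)$ if $y\in SY$ and $c\in KX$ satisfy $Sf(y)=q_X(c)$, then there is $d\in KY$ with $q_Y(d)=y$ and $Kf(d)=c$.
\end{quote}
Start from any $d$ with $q_Y(d)=y$. Then $Kf(d)$ is connected to $c$ by finitely many steps, each going from $Ka(w)$ to $\rho(w)$ or back, for some $w\in KTX$. The square formed by $KTf$, $Kf$ and the two maps $Ka$ is a near pullback, because $f$ is open and $K$ is nearly cartesian from $\Gamma_0$. The square with $\rho$ in place of $Ka$ is one by assumption. So each step lifts to a step in $KY$, which does not change $q_Y(d)$. This proves $(\ast)$.
\begin{description}
\item[$S$ preserves $\Gamma$] Let $Sf(y)=a(t)$ with $t\in TSX$, and lift $t$ to $t'\in TKX$. Apply $(\ast)$ to $y$ and $\ell(t')$ to get $d$. The condition on $\ell$ gives $t''\in TKY$ above $t'$ with $\ell(t'')=d$. Then $Tq_Y(t'')$ lies above $t$ and evaluates to $y$. So $Sf$ is open. It is surjective when $f$ is, because $Kf$ and $q_X$ are.
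\item[$S$ is nearly cartesian from $\Gamma$] Let $W$ be the apex of a near pullback along $\Gamma$ of $f$ and $g\colon X'\to X$, and let $Sf(y)=Sg(x')$. Lift $x'$ to $c'\in KX'$, and apply $(\ast)$ to $y$ and $Kg(c')$ to get $d$. The condition on $K$ gives an element of $KW$ above $d$ and $c'$. Its image in $SW$ lies above $y$ and $x'$.
\item[$\mu^S$ is nearly cartesian from $\Gamma$] Let $Sf(y)=\mu^S(\theta)$, and lift $\theta$ to $\theta'\in KKX$ along the surjection $q_{SX}\circ Kq_X$. Apply $(\ast)$ to $y$ and $\mu^K(\theta')$ to get $d$. The condition on $\mu^K$ gives an element of $KKY$ above $\theta'$ and $d$. Its image in $SSY$ lies above $\theta$ and $y$.\qedhere
\end{description}
\end{proof}

In particular, if $S$ weakly distributes over $\bP$, then the whole theory $K$ weakly distributes over $P$.

\begin{exa}[abelianization]\label{ex:ab}
For $\tau\colon L\Rightarrow M$, the monad $S$ is abelianization on $\Mon$. The monad $M$ is nearly cartesian. So are $\ell$ and $\rho$, since a way of arranging the elements of $Mf(d)$ in a list of multisets, or in a multiset of lists, lifts to the elements of $d$. Hence abelianization has exactly one weak distributive law over each of $\bP$ and $\bPs$.
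\end{exa}

\subsection{No-go Theorems}

The first example is a variant of one due to Woracek and Sokolova~\cite[\S6.3]{Ari25}. With Theorem~\ref{thm:terms} it now excludes all laws.

\begin{exa}[a second non-deterministic choice in $\Conv$]\label{ex:poly}
Let $T=D$, and let $K$ be the monad of convex semilattices, so that $KX$ is the set of non-empty polytopes in $DX$~\cite{BSV19}. Let $f\colon\{x,x',y,y'\}\to\{x,x',y\}$ identify $y'$ with $y$, and let $\sigma$ be the segment from $\frac12(x+y)$ to $\frac12(x'+y')$. Then $Kf(\sigma)=\frac12[x,x']+\frac12\{y\}$. If $\ell$ were nearly cartesian at $f$, we would have $\sigma=\frac12[x,x']+\frac12B$ for a non-empty $B\subseteq[y,y']$. For $b\in B$, the segment $\sigma$ would contain $\frac12(x+b)$ and $\frac12(x'+b)$, forcing both $b=y$ and $b=y'$. So $S$ has no weak distributive law over $\bP$ or $\bPs$.
\end{exa}

Next, let $N$ be a commutative monad on $\Set$, with double strength $\otimes\colon NA\times NB\to N(A\times B)$. It lifts to a monad $\overline N$ on $\Mon$ and on $\CMon$~\cite{MM07}. The product of $u,v\in NX$ is the image of $u\otimes v$ under the multiplication of $X$.

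\begin{thm}\label{thm:commutative}
Let $N$ be an accessible commutative monad. Suppose that the functor $\overline N$, on $\Mon$ or on $\CMon$, has a Kleisli law over $\bP$ or $\bPs$. Then for all non-empty sets $A$ and $B$, the map $N(A\times B)\to NA\times NB$ taking marginals is injective.
\end{thm}
\begin{proof}
Let $T$ be $L$ or $M$ accordingly. By Theorem~\ref{thm:classification}, $\overline N$ sends open surjections to open morphisms, and near pullbacks along them to near pullbacks. Set functors preserve injections with non-empty domain, which we treat as inclusions.
\begin{description}
\item[Preimages] Let $f\colon Y\to X$ be a surjection of sets, let $\varnothing\ne X_0\subseteq X$, and let $Y_0=f^{-1}X_0$. We claim that if $u\in NY$ and $Nf(u)\in NX_0$, then $u\in NY_0$. Indeed, $TY_0$ is the pullback of the open surjection $Tf$ along $TX_0\subseteq TX$. So $u$, seen in $NTY$, lies in $NTY_0$. Choose a function $g\colon TY\to Y$ that fixes $Y$ and sends all other elements into $Y_0$. Then $u=Ng(u)\in NY_0$.
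\item[Factorization] Let $h\colon T(A+B)\to T\{0,1\}$ be the free morphism that collapses $A$ to the letter $0$ and $B$ to the letter $1$. It is an open surjection. We embed $A\times B$ in $T(A+B)$ as words of length two. Let $z\in N(A\times B)$ have image $m$ in $N1$, and let $m_0$ be the copy of $m$ in $N\{0\}$. Then $Nh(z)$ is the product of $m_0$ and $\eta^N(1)$.

Since $\overline Nh$ is open, $z$ is a product of elements $u$ and $v$ with $Nh(u)=m_0$ and $Nh(v)=\eta^N(1)$. By the previous step, applied to the function $h$, we have $u\in NA$ and $v\in NB$. So $z=u\otimes v$, where $u$ and $v$ have images $m$ and $\eta^N(*)$ in $N1$. The marginals of $z$ are therefore $z_A=u$ and $z_B=m\otimes v$.
\item[Injectivity] Apply the factorization to $z_A\in N(1\times A)$. We get $z_A=m\otimes u'$ for some $u'\in NA$, which can be chosen as a function of $z_A$ alone. By associativity and symmetry of $\otimes$,
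\[
z=(m\otimes u')\otimes v=u'\otimes(m\otimes v)=u'\otimes z_B .
\]
So $z$ is determined by its marginals.\qedhere
\end{description}
\end{proof}

The conclusion fails for $M$, $D$, finite subsets, and the monad $M_\Bbbk$ of semimodules over any non-trivial commutative semiring. In each case the sum (or average) of $(x,y)$ and $(x',y')$ has the same marginals as that of $(x,y')$ and $(x',y)$. Table~\ref{tab} gathers the results.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|cccc|ccc|}
\hline
& $\KHaus$ & $\Conv$ & \multicolumn{4}{c|}{$\Mon$} & \multicolumn{3}{c|}{$\CMon$}\\
& $R$ & Ex.~\ref{ex:poly} & Ex.~\ref{ex:ab} & $\overline M$ & $\overline D$ & $\overline{M_\Bbbk}$ & $\overline M$ & $\overline D$ & $\overline{M_\Bbbk}$\\
\hline
$\bP$ & 0 & 0 & 1 & 0 & 0 & 0 & 0 & 0 & 0\\
$\bPs$ & 1 & 0 & 1 & 0 & 0 & 0 & 0 & 0 & 0\\
\hline
\end{tabular}
\medskip
\caption{Number of weak distributive laws, monotone or not, of each column over each row.}\label{tab}
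\end{table}

\section{A Third Layer over Probabilities and Non-determinism}\label{sec:third}

So far, the third effect was a monad on the algebras of the first. It could instead be distributed over the composite of the other two. We study this for the monad $C$ of convex subsets of $DX$, with or without the empty set. Let $\Gamma_0$ be the class of all functions in the first case, and of surjections in the second. Kleisli arrows compose by
\[
(h\circ k)(x)=\Big\{\sum_y\varphi(y)\psi_y\ \Big|\ \varphi\in k(x),\text{ and }\psi_y\in h(y)\text{ whenever }\varphi(y)>0\Big\}.
\]

Call \emph{simplex} a convex set of the form $DB$ with $B\subseteq X$. It represents a non-deterministic choice in $B$, with no constraint on probabilities. There is a faithful functor $J\colon\Set\cdot\Gamma_0^\dagger\to\Kl(C)$, given by $J(r)(x)=D(r[x])$. We will use the following consequence of the composition formula:
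\begin{quote}
$(\ast\ast)$ if $k(x)=DB$ and $h(y)$ is a simplex for every $y\in B$, then $(h\circ k)(x)$ is a simplex.
\end{quote}

\begin{lem}\label{lem:nondet}
Let $E\colon\Kl(C)\to\Kl(C)$ extend an accessible set functor $F$. Then $E(Jf^\dagger)=J((Ff)^\dagger)$ for every $f\in\Gamma_0$, and $F$ is nearly cartesian from $\Gamma_0$.
\end{lem}
\begin{proof}
The category $\Kl(C)$ embeds in $\Conv\cdot\Gamma^\dagger$ on the free algebras. Forgetting the convex structure gives a functor $I\colon\Kl(C)\to\Rel(\Set)$. It sends $X$ to $DX$, and $I(k)$ relates $\delta_x$ exactly to the elements of $k(x)$. Now $IEJ$ is a $\Gamma_0$-extension of the accessible functor $DF$. By Corollary~\ref{cor:regular}, it sends $f^\dagger$ to $(DFf)^\dagger$. Evaluating at Dirac distributions gives the first claim. As $J$ is faithful, $g\cdot f^\dagger\mapsto Fg\cdot(Ff)^\dagger$ is then a monotone extension of $F$, and Theorem~\ref{thm:monotone-ext} gives the second.
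\end{proof}

The \emph{shape} of an element of $FX$ is its image in $F1$. A shape is \emph{branching} when it is the shape of some $c\in F\{0,1\}$ that comes neither from $F\{0\}$ nor from $F\{1\}$.

It is well known that $C$ is not commutative, because a non-deterministic choice made after a coin toss may depend on its outcome (see, e.g.,~\cite{LS25}). We turn this observation into a constraint on arbitrary laws.

\begin{thm}\label{thm:third}
Let $\lambda$ be a Kleisli law of an accessible set functor $F$ over $C$. If $t\in FCX$ has a branching shape, then $\lambda_X(t)$ is a simplex.
\end{thm}
\begin{proof}
Let $E$ be the extension, and let $c\in F\{0,1\}$ witness that the shape of $t$ is branching. For a coproduct of $n$ sets, write $\pi$ for the map to $\{0,\dots,n-1\}$ that records the summand. Call a Kleisli arrow \emph{total} when its values are non-empty.
\begin{description}
\item[Acting on one summand] Let $k\colon Z\kto X$ be total, let $Y$ be a set, and let $b_0\in F(Z+Y)$ satisfy $F\pi(b_0)=c$. We claim that $H=E(k+\id_Y)(b_0)$ is a simplex $DB$ with $B\subseteq(F\pi)^{-1}(c)$.

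Totality gives $\pi\circ(k+\id)=\pi$ in $\Kl(C)$. So every member of $H$ is supported in $(F\pi)^{-1}(c)$. Let $\nabla\colon Y+Y\to Y$ be the codiagonal. Coproducts in $\Kl(C)$ are functorial, so
\[
J(\id_X+\nabla)^\dagger\circ(k+\id_Y)=(k+\id_{Y+Y})\circ J(\id_Z+\nabla)^\dagger .
\]
We apply $E$, evaluate at $b_0$ and use Lemma~\ref{lem:nondet}. The left-hand side gives
\[
H'=\{\psi\in DF(X+Y+Y)\mid DF(\id+\nabla)(\psi)\in H\}.
\]
The right-hand side shows that $H'$ is the convex hull of the sets $E(k+\id_{Y+Y})(b')$, where $b'$ ranges over the lifts of $b_0$ to $F(Z+Y+Y)$. By totality again, each of these sets consists of distributions supported in a single fibre of $F\pi\colon F(X+Y+Y)\to F\{0,1,2\}$. It follows that $H'$ is closed under conditioning on such a fibre, whenever that fibre has positive mass.

Let $\varphi\in H$, and let $b$ be in its support. Let $\iota_1,\iota_2\colon X+Y\to X+Y+Y$ be the two evident sections of $\id+\nabla$. Define $\psi\in H'$ by moving the mass of $b$ to $F\iota_1(b)$, and the mass of every other $b''$ to $F\iota_2(b'')$. These points lie in the fibres of $Fe_1(c)$ and $Fe_2(c)$ respectively, where $e_i\colon\{0,1\}\to\{0,1,2\}$ fixes $0$ and sends $1$ to $i$.

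The two fibres are distinct. Otherwise, applying $F$ to the map that sends $2$ to $0$ and fixes $0$ and $1$ would show that $c$ comes from $F\{0\}$. So conditioning $\psi$ on the first fibre gives the Dirac distribution at $F\iota_1(b)$, and hence $\delta_b\in H$. As $H$ is convex, the claim follows. The symmetric claim for $\id_Y+k$ holds because $c$ does not come from $F\{1\}$.
\item[Total arrows] Let $k\colon Z\kto X$ be total, and let $b\in FZ$ have the shape of $c$. By Lemma~\ref{lem:nondet}, $F$ sends the pullback of $\{0,1\}\to1$ along $Z\to1$ to a near pullback. So there is $b_0\in F(Z+Z)$ with $F\nabla(b_0)=b$ and $F\pi(b_0)=c$. Now
\[
k\circ\nabla=\nabla\circ(\id_X+k)\circ(k+\id_Z).
\]
By the two claims and $(\ast\ast)$, the set $E(k)(b)=E(k\circ\nabla)(b_0)$ is a simplex.
\item[The law] We have $\lambda_X(t)=E(k)(t)$, where $k\colon CX\kto X$ is given by the identity of $CX$. If $C$ excludes the empty set, then $k$ is total and we are done. Otherwise $k=k'\circ Jm^\dagger$, where $m$ is the inclusion of the non-empty convex sets and $k'$ is total. By Lemma~\ref{lem:nondet}, $E(Jm^\dagger)(t)$ is the simplex on $(Fm)^{-1}(t)$, whose elements have the shape of $t$. We conclude by $(\ast\ast)$.\qedhere
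\end{description}
\end{proof}

\begin{cor}\label{cor:third}
Let $S$ be an accessible monad on $\Set$ with a term $x*y\in S\{x,y\}$ that comes neither from $S\{x\}$ nor from $S\{y\}$. Suppose that $x*u=x$ for some $u\in S\{x\}$. Then every weak distributive law $SC\Rightarrow CS$ takes only simplices as values. No such law is strict, and its weak composite is a subfunctor of $PS$.
\end{cor}
\begin{proof}
Let $t\in SCX$, and let $u(t)\in SCX$ be obtained by substituting $t$ for $x$ in $u$. Let $\theta\in SSCX$ be the image of $x*y$ under the renaming $x\mapsto t$, $y\mapsto u(t)$. Then $\mu^S(\theta)=t$, and $S\lambda(\theta)$ has a branching shape. By~\eqref{eq:mult} and Theorem~\ref{thm:third}, $\lambda(t)=C\mu^S(\lambda(S\lambda(\theta)))$ is the image of a simplex, hence a simplex.

The idempotent defining the weak composite therefore takes values in the simplices, which form a copy of $PS$ or $P_*S$ in $CS$. Finally, $\eta^S(x)\ne\eta^S(y)$, since otherwise $x*y$ would come from $S\{x\}$. So $C\eta^S$ sends $\{\frac12\delta_x+\frac12\delta_y\}$ to a set that is not a simplex, and $\lambda$ is not strict.
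\end{proof}

The hypothesis holds as soon as $S$ has an idempotent or unital operation that depends on both of its arguments. This includes lists, multisets, finite subsets, distributions and semimodules over a non-trivial semiring. In the weak composite, the only probabilities left are those that $S$ itself can record.

\section{Conclusion}\label{sec:conclusion}

For accessible monads on finitary varieties and Grothendieck toposes, and for narrow monads on $\KHaus$, extending to relations along spans is the only way to obtain a weak distributive law over the corresponding powerset monad. When this construction succeeds its result is unique, and when it fails there is no law at all.

Three cases are not settled here. We do not classify the laws of large functors such as $\bP$ itself, for which Example~\ref{ex:large} shows that non-monotone laws occur. When $T$ is accessible but not finitary, we need $F$ to preserve surjections, because the fibre power of Theorem~\ref{thm:main} is then not known to be open. Finally, the proof of Theorem~\ref{thm:third} relies on conditioning, and we do not know for which other weak composites with $P$ it has an analogue.

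\end{document}
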